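\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lp}[2]{\langle #1,#2\rangle}
\newcommand{\err}{\mathcal{E}}

\begin{document}

\title{Iterated logarithms in cosmological dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A non-hyperbolic late-time attractor is approached so slowly that its location does not determine the scale factor, even up to a constant. We find the late-time scale factor of every expanding flat or open universe which contains canonical scalar fields, a positive sum of exponential potentials and exponentially coupled fluids. There are four possible laws: $a \sim C e^{H_\infty t}t^{p}$, $a \sim C t^{p_0}(\log t)^{p_1}(\log\log t)^{p_2}\cdots$, $a \sim C(t\log t)^{1/3}$ and $a\sim Ct^{1/3}$. The law and its exponents follow from the couplings by a finite geometrical construction, and there is no restriction on the number of zero eigenvalues. With $n$ fields at most $n$ logarithmic factors occur, and this number is attained. As an application we give a necessary and sufficient condition for the existence of an event horizon. It shows that models with the same attractor can have different causal structures.
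\end{abstract}

\tableofcontents

\section{A brief introduction to the problem}

\subsection{The basics}

Let us consider a homogeneous, isotropic and spatially flat universe with scale factor $a(t)$ and Hubble function $H=\dot a/a$, in units where $8\pi G=c=1$. It contains $n\geq 1$ canonical scalar fields $\varphi=(\varphi_1,\ldots,\varphi_n)$ and $m \geq 1$ sources with energy densities
\begin{align}
  \rho_i = \rho_{i0}\, a^{-3\gamma_i} e^{-\lambda_i\cdot\varphi}, \qquad
  \rho_{i0}>0,\quad 0\leq\gamma_i<2,\quad \lambda_i\in\mathbb{R}^n .
  \label{sources}
\end{align}
A source with $\gamma_i=0$ is a term of the scalar field potential. A source with $\gamma_i>0$ is a fluid with pressure $(\gamma_i-1)\rho_i$, which is uncoupled if $\lambda_i=0$. Negative spatial curvature acts like the source $3/a^2$, so open universes are included. The field equations are
\begin{subequations}
  \label{field}
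  \begin{align}
    3H^2 &= \frac12|\dot\varphi|^2+\sum_i\rho_i\\
    \dot H &= -\frac12\Bigl(|\dot\varphi|^2+\sum_i\gamma_i\rho_i\Bigr)\\
    \ddot\varphi+3H\dot\varphi &= \sum_i\lambda_i\rho_i .
  \end{align}
\end{subequations}
We use the standard variables $N=\log a$, $x=\dot\varphi/(\sqrt6 H)$ and $\Omega_i=\rho_i/(3H^2)$.

A solution is called expanding if $H>0$ initially. Then $H$ stays positive and does not increase, so $\dot\varphi$ is bounded and the solution exists for all later times. Since $\dot H\geq-3H^2$, we also have $N\to\infty$. Our aim is to find $a(t)$ up to a factor which tends to a positive constant.

\subsection{Earlier work}

The model with one field, one exponential potential and one uncoupled fluid was analysed by linear stability theory in~\cite{CLW}. This fails at $\lambda^2=3\gamma$, where the field dominated point and the scaling point merge. B\"ohmer and Chan~\cite{BC} treated this point for $\gamma=1$ with a quadratic Lyapunov function and estimated part of its region of asymptotic stability. Alho, Lim and Uggla~\cite{ALU} then settled the global dynamics of this planar system, and computed its one dimensional centre manifolds.

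For several fields and sources the fixed points and their linear stability were studied in~\cite{CNV,HPVW,ABN}. Shiu, Tonioni and Tran~\cite{STT} proved convergence to scaling solutions for multi-exponential potentials under conditions on the couplings, and bounded the late-time acceleration using their convex hull. Results of this kind concern the limit of $\dot H/H^2$, and so they fix only the leading power of $t$ in the scale factor.

Our proofs borrow several ideas. The Toda-like form of the field equations is well known, see e.g.~\cite{IM}. Our monotone functions are of the type which Uggla and collaborators derive from scale symmetry~\cite{HU,ALU}. Iterated logarithms are known to appear in first order gradient dynamics, where expansions with bounded remainder were found by Soudry et al.~\cite{Soudry} and by Haiden, Katzarkov, Kontsevich and Pandit~\cite{HKKP}. Definition~\ref{def:hier} below adapts the recursion of~\cite{Soudry}, with an initial step as in~\cite{JT}. Comparing with a curve which solves the equations up to an integrable error is the strategy of~\cite{HKKP}, and our comparison argument is modelled on that of Alvarez~\cite{Alvarez}. The contribution of this paper is the resulting classification for the Einstein equations~(\ref{field}), for all couplings and with a remainder which converges.

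\subsection{A first look at logarithms}
\label{sec:first}

On the centre manifold of the point $\lambda^2=3\gamma$, the fluid of the planar model satisfies~\cite{ALU}
\begin{align}
  \frac{d\Omega}{dN}=-\lambda^2\Omega^2+O(\Omega^3).
  \label{cm}
\end{align}
Hence $\Omega\sim1/(\lambda^2N)$, which is not integrable. The fluid disappears, but it leaves a logarithm in the scale factor.

With more sources there can be many zero eigenvalues. The corresponding densities then compete with each other. Some decay like $1/N$, some like $1/(N\log N)$, and so on, while others decay fast enough to leave no trace. We will see that this competition is decided by elementary geometry.

\section{Some aspects of the geometry of couplings}

\subsection{The couplings as vectors in Minkowski space}

We equip $\mathbb{R}^{1+n}$ with the product $\lp{q}{q}=(q^0)^2-|\vec q\,|^2$ and introduce
\begin{align}
  q=\Bigl(N,\frac{\varphi}{\sqrt6}\Bigr),\qquad
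  W_i=\Bigl(3-\frac32\gamma_i,\sqrt{\frac32}\,\lambda_i\Bigr),\qquad
  d\tau=\frac{dt}{a^3}.
\end{align}
Let $P=dq/d\tau=a^3H(1,x)$ and $c_i=\rho_{i0}/3$. Then~(\ref{field}) becomes
\begin{align}
  \frac{dP}{d\tau}=\sum_iE_iW_i,\qquad
  \lp{P}{P}=E:=\sum_iE_i,\qquad
  E_i:=\frac{a^6\rho_i}{3}=c_ie^{2\lp{W_i}{q}} .
  \label{toda}
\end{align}
In particular, $P$ is timelike and future directed. Let $K$ be the convex hull of the $W_i$, and note that $0<W^0\leq3$ for all $W\in K$. The inequality of arithmetic and geometric means gives a constant $c>0$ such that
\begin{align}
  E\geq c\,e^{2\lp{W}{q}}\qquad\text{for all } W\in K .
  \label{amgm}
\end{align}

\begin{definition}[Type of a model]
  The model is called timelike if $K$ contains a timelike vector. It is called null if $K$ contains a null vector but no timelike one, and spacelike otherwise.
\end{definition}

Any model with an uncoupled fluid or with negative spatial curvature is timelike. In a timelike model, let $W_*$ maximise $\lp{W}{W}$ on $K$. Differentiating along the segment from $W_*$ to $W_i$ gives
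\begin{align}
  \lp{W_i}{W_*}\leq\lp{W_*}{W_*}\qquad\text{for all } i.
  \label{opt}
\end{align}
Conversely, by the reversed Cauchy--Schwarz inequality, a timelike $W_*\in K$ which satisfies~(\ref{opt}) is the unique maximiser. We write $W_*=\mu U$ with $\mu>0$ and $\lp{U}{U}=1$. The space $\mathbb{E}=U^\perp$ is $n$-dimensional and Euclidean with $e\cdot e'=-\lp{e}{e'}$. We decompose
\begin{align}
  W_i=(\mu-\delta_i)U+e_i,\qquad e_i\in\mathbb{E},
\end{align}
where $\delta_i\geq0$ by~(\ref{opt}). A superscript $0$ always refers to the first component in the original coordinates. Lastly, we set
\begin{align}
  \sigma=3U^0-\mu .
\end{align}
Since $U^0\geq1$ and $\mu U^0\leq3$, we have $\sigma\geq0$. Equality holds precisely when $W_*=(3,0)$, that is, when the origin lies in the convex hull of the exponents $\lambda_i$ of the potential terms.

\subsection{The hierarchy of sources}

We now sort the sources of a timelike model by their rate of decay. Below, $\pi_k$ is the orthogonal projection of $\mathbb{E}$ onto $S_{k-1}^\perp$.

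\begin{definition}[Hierarchy]
  \label{def:hier}
  Start with $S_{-1}=\{0\}$, $v_0=0$ and $I_0=\{i\,|\,\delta_i=0\}$. For $k=0,1,\ldots$ proceed as follows.
  \begin{enumerate}
  \item Let $J_k$ be the set of $i\in I_k$ which have $A_i>0$ in at least one representation
    \begin{align}
      v_k=\sum_{j\in I_k}A_j\,\pi_ke_j,\qquad A_j\geq0 .
      \label{rep}
    \end{align}
    Let $S_k$ be the span of the $e_i$ with $i\in J_0\cup\ldots\cup J_k$.
  \item If $J_k=I_k$, stop and call $d=k$ the depth of the model.
  \item Otherwise let $v_{k+1}$ be the shortest vector in $S_k^\perp$ such that $2e_i\cdot v_{k+1}\geq1$ for all $i\in I_k\setminus J_k$. Let $I_{k+1}$ be the set of those $i \in I_k\setminus J_k$ for which equality holds.
  \end{enumerate}
\end{definition}

We write $J=J_0\cup\ldots\cup J_d$ and $V_k=S_k\cap S_{k-1}^\perp$, and we denote the orthogonal projection onto $V_k$ by $\Pi_k$. On $S_k$ it agrees with $\pi_k$.

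\begin{lemma}[Finite depth]
  \label{lem:depth}
  The hierarchy is well defined and $d\leq n$. Each $J_k$ is non-empty, $v_k\in V_k$, and there is a representation~(\ref{rep}) with $A_j>0$ exactly for $j\in J_k$.
\end{lemma}

\begin{proof}
  Write $W_*$ as a convex combination of the $W_j$. Only indices with $\delta_j=0$ can occur, and the same combination of the $e_j$ vanishes. Thus $J_0\neq\emptyset$. At any level, averaging representations gives one which is positive on all of $J_k$.

  Suppose that $\sum_{i\in I_k\setminus J_k}b_ie_i\in S_k$ with $b_i\geq0$ not all zero. Applying $\pi_k$ gives
  \begin{align}
    \sum_{i\in I_k\setminus J_k}b_i\pi_ke_i-\sum_{j\in J_k}b_j\pi_ke_j=0
  \end{align}
  with some real $b_j$. Adding a small positive multiple of this relation to the positive representation of $v_k$ contradicts the definition of $J_k$. Hence the origin is not in the convex hull of the $\pi_{k+1}e_i$, $i\in I_k\setminus J_k$, and the inequalities in step 3 have a solution. The shortest solution is unique and non-zero. By the Kuhn--Tucker conditions for linear constraints~\cite{Rock} it has the form~(\ref{rep}). Therefore $J_{k+1}\neq\emptyset$ and $0\neq v_{k+1}\in V_{k+1}$. The dimension of $S_k$ grows at each step, so $d\leq n$.
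\end{proof}

At the scaling solution with $x=\vec U/U^0$, a source with $\Omega_i=0$ contributes the eigenvalue $-2\delta_i/U^0$. Every index in $I_0\setminus J_0$ thus gives a zero eigenvalue. The point studied in~\cite{BC} has exactly one such index.

\subsection{The late-time expansion}

Let $\log_1t=\log t$ and $\log_{k+1}t=\log(\log_kt)$. The relation $f\sim g$ means $f/g\to1$. We can now state our main result.

\begin{theorem}[Late-time expansion]
  \label{thm}
  Every expanding solution of~(\ref{field}) behaves as follows when $t\to\infty$. The constants $C>0$, $q_\infty$, $\varphi_\infty$ and $x_\infty$ depend on the solution.
  \begin{enumerate}
  \item In a timelike model with $\sigma>0$,
    \begin{align}
      q=\frac{U}{\sigma}\log t+\sum_{k=1}^d\Bigl(v_k-\frac{3v_k^0}{\sigma}U\Bigr)\log_{k+1}t+q_\infty+o(1).
      \label{qexp}
    \end{align}
    In particular,
    \begin{align}
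      a\sim C\,t^{p_0}\prod_{k=1}^d(\log_kt)^{p_k},\qquad
      p_0=\frac{U^0}{\sigma},\qquad p_k=-\frac{\mu}{\sigma}v_k^0 .
      \label{aexp}
    \end{align}
    Moreover, $Ht\to p_0$. There are constants $B_i>0$ with $\sum_{i\in J_k}B_i\pi_ke_i=\mu v_k$ such that $\Omega_i\to B_i/(U^0)^2$ for $i\in J_0$, and
    \begin{align}
      \Omega_i\sim\frac{\sigma B_i}{(U^0)^2}\,\frac{1}{\log_1t\cdots\log_kt}
      \qquad\text{for } i\in J_k,\ k\geq1 .
      \label{Oexp}
    \end{align}
  \item In a timelike model with $\sigma=0$, we have $H\to H_\infty>0$ and
    \begin{align}
      a\sim C\,e^{H_\infty t}\,t^{3|v_1|^2},\qquad
      \varphi=\sqrt6\sum_{k=1}^d\vec v_k\log_kt+\varphi_\infty+o(1),
    \end{align}
    where $v_1=0$ if $d=0$.
  \item In a null model, $a\sim C(t\log t)^{1/3}$. Also $x\to x_*$, where $(1,x_*)$ is the only null direction which meets $K$.
  \item In a spacelike model, $a\sim Ct^{1/3}$ and $\varphi=\sqrt{2/3}\,x_\infty\log t+\varphi_\infty+o(1)$ with $|x_\infty|=1$.
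  \end{enumerate}
\end{theorem}

The exponents in the scale factor depend only on the $\gamma_i$ and $\lambda_i$. No linear independence or genericity of the couplings is assumed, and the initial data need not be close to a fixed point.

\section{Late-time dynamics}

In this section we prove Theorem~\ref{thm}. The model is assumed to be timelike until Section~\ref{sec:null}.

\subsection{A Lyapunov function}

Let us write $q=TU+\xi$ with $\xi\in\mathbb{E}$. Since $Z:=dT/d\tau=\lp{U}{P}>0$, we can use $T$ as our time variable and denote $d/dT$ by a prime. Then $P=Z(U+\xi')$ and $E=Z^2(1-|\xi'|^2)$, so that $|\xi'|<1$. Therefore $N\to\infty$ implies $T\to\infty$. We define
\begin{align}
  F=e^{-2\mu T}E=\sum_ic_ie^{-2\delta_iT-2e_i\cdot\xi},\qquad
  \theta_i=\frac{E_i}{E},\qquad \bar\delta=\sum_i\theta_i\delta_i .
\end{align}
The components of~(\ref{toda}) along $U$ and $\mathbb{E}$ give
\begin{subequations}
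  \begin{align}
    Z'/Z&=(1-|\xi'|^2)(\mu-\bar\delta)
    \label{Zeq}\\
    \xi''&=(1-|\xi'|^2)\Bigl(\sum_i\theta_ie_i-(\mu-\bar\delta)\xi'\Bigr).
    \label{xieq}
  \end{align}
\end{subequations}
We will also need the functions
\begin{align}
  f(\xi)=\sum_{i\in I_0}c_ie^{-2e_i\cdot\xi},\qquad
  f_0(\xi)=\sum_{i\in J_0}c_ie^{-2e_i\cdot\xi},\qquad
  \psi=\frac12\log f .
\end{align}
By Lemma~\ref{lem:depth} there are weights with
\begin{align}
  A_j>0,\qquad\sum_{j\in J_0}A_j=1,\qquad\sum_{j\in J_0}A_je_j=0 .
  \label{A0}
\end{align}
Hence $F\geq f\geq f_0\geq F_*:=\inf f_0>0$, again by the inequality of the means. In what follows, $\err$ stands for any scalar or vector function of $T$ which is bounded and absolutely integrable for large $T$.

\begin{lemma}[Reduction]
  \label{lem:red}
  The function $L=\log Z-\mu T$ converges and $L'\to0$. Moreover, $\xi'\to0$, $|\xi'|^2=\err$, the $\theta_i$ with $i\notin I_0$ decay exponentially, and
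  \begin{align}
    \xi''+\mu\xi'+\nabla\psi(\xi)=\err .
    \label{ball}
  \end{align}
\end{lemma}

\begin{proof}
  From the definitions and~(\ref{Zeq}) we find
  \begin{align}
    L=\frac12\log\frac{F}{1-|\xi'|^2}\geq\frac12\log F_*,\qquad
    L'=-\mu|\xi'|^2-\bar\delta(1-|\xi'|^2)\leq0 .
    \label{L}
  \end{align}
  Thus $L$ converges and $|\xi'|^2$ is integrable. As $\xi''$ is bounded by~(\ref{xieq}), it follows that $\xi'\to0$ and $\xi=o(T)$. The terms of $F$ with $\delta_i>0$ then decay exponentially. So do $\bar\delta$ and $\sum_i\theta_ie_i+\nabla\psi(\xi)$, because $F\geq F_*$. Substituting into~(\ref{xieq}) gives~(\ref{ball}).
\end{proof}

Equation~(\ref{ball}) describes a damped particle in the convex potential $\psi$. When $d\geq1$, this potential has no minimum and the particle drifts to infinity.

\subsection{An approximate solution}

Let $\ell_0=T$, $\ell_{k+1}=\log\ell_k$ and
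\begin{align}
  w_k=\ell_k'=\frac{1}{\ell_0\cdots\ell_{k-1}},\qquad w_0=1,\qquad
  \zeta_0=\sum_{k=1}^dv_k\ell_k .
\end{align}
For $i\in J_k$ we have $2e_i\cdot v_l=1$ if $1\leq l\leq k$, and $e_i\cdot v_l=0$ if $l>k$. For $i\in I_0\setminus J$ there is a level $k\geq1$ with $2e_i\cdot v_l=1$ for $1\leq l<k$ and $2e_i\cdot v_k>1$. In that case $e^{-2e_i\cdot\zeta_0}=O(\ell_{k-1}'\ell_{k-1}^{-1-s})$ for some $s>0$, since the later levels only contribute powers of $\ell_k,\ell_{k+1},\ldots$. Therefore
\begin{align}
  e^{-2e_i\cdot\zeta_0}=
  \begin{cases}
    w_k &\text{if } i\in J_k\\
    \err &\text{if } i\in I_0\setminus J .
  \end{cases}
  \label{weights}
\end{align}
The curve $\zeta_0$ plus a constant does not solve~(\ref{ball}) in general, because the sources of each level exert non-integrable forces in the directions of the lower levels. The next lemma removes these forces.

\begin{lemma}[Approximation]
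  \label{lem:app}
  There is a vector $r_*\in S_d$ with $f_0(r_*)=F_*$ such that the constants $B_i=c_ie^{-2e_i\cdot r_*}/F_*$ satisfy $\sum_{i\in J_k}B_i\pi_ke_i=\mu v_k$. For every $z\in S_d^\perp$ there is a curve $\zeta=\zeta_0+r_*+z+o(1)$ with
  \begin{align}
    \zeta'=O(1/T),\qquad \Pi_0(\zeta-r_*)=O(1/T),\qquad
    \zeta''+\mu\zeta'+\nabla\psi(\zeta)=\err .
  \end{align}
\end{lemma}

\begin{proof}
  Write $r\in S_d$ as $r_0+\ldots+r_d$ with $r_k\in V_k$. For parameters $\varepsilon=(\varepsilon_0,\ldots,\varepsilon_{d-1})$ and $k=0,\ldots,d$ we consider the equations
  \begin{align}
    G_k(r,\varepsilon):=\sum_{l=k}^d\varepsilon_k\cdots\varepsilon_{l-1}
    \sum_{i\in J_l}\frac{c_i}{F_*}e^{-2e_i\cdot r}\,\Pi_ke_i-\mu v_k=0,
    \label{G}
  \end{align}
  where the product is $1$ for $l=k$. At $\varepsilon=0$ the function $G_k$ depends only on $r_0,\ldots,r_k$. Using the positive representation of $v_k$ from Lemma~\ref{lem:depth}, it is minus the gradient with respect to $r_k$ of
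  \begin{align}
    \sum_{i\in J_k}\Bigl(\frac{c_i}{2F_*}e^{-2e_i\cdot r}+\mu A_i\,e_i\cdot r_k\Bigr).
  \end{align}
  Each term is strictly convex in $e_i\cdot r_k$ and tends to $+\infty$ at both ends. The vectors $\Pi_ke_i$, $i\in J_k$, span $V_k$. Hence there is a unique minimum in $r_k$, and its Hessian is positive definite. Solving for $r_0,r_1,\ldots$ in turn gives $r_*$ with the stated properties. The Jacobian $\partial G/\partial r$ at $(r_*,0)$ is block triangular with invertible diagonal blocks, so the implicit function theorem provides a smooth solution $r(\varepsilon)$ of~(\ref{G}) with $r(0)=r_*$.

  Now we put $\varepsilon_k=1/\ell_k$ and $\zeta=\zeta_0+r(\varepsilon)+z$. The derivatives $\varepsilon_k'=-\ell_k'/\ell_k^2$ are integrable and $O(1/T)$, while $\varepsilon_k''$ and $\zeta_0''$ are $O(1/T^2)$. Thus
  \begin{align}
    \zeta'=\zeta_0'+\err,\qquad\zeta'=O(1/T),\qquad\zeta''=\err .
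  \end{align}
  The equation $G_0=0$ says that $\nabla f_0(r_0)=O(\varepsilon_0)$. Since the minimum of $f_0$ on $V_0$ is non-degenerate, we get $\Pi_0(\zeta-r_*)=O(1/T)$. Together with~(\ref{weights}) this yields $f(\zeta)=F_*+O(1/T)+\err$.

  Finally, note that $w_k\varepsilon_k\cdots\varepsilon_{l-1}=w_l$. Multiplying~(\ref{G}) by $w_k$, summing over $k$ and using~(\ref{weights}), we arrive at
  \begin{align}
    \sum_{i\in J}c_ie^{-2e_i\cdot\zeta}e_i=F_*\,\mu\zeta_0' .
  \end{align}
  The indices in $I_0\setminus J$ contribute $\err$. Hence $-\nabla\psi(\zeta)=\mu\zeta_0'F_*/f(\zeta)+\err=\mu\zeta'+\err$, as required.
\end{proof}

\subsection{Convergence of the remainder}

\begin{lemma}[Comparison]
  \label{lem:comp}
  For every expanding solution there is a $z\in S_d^\perp$ such that
  \begin{align}
    \xi=\zeta_0+r_*+z+o(1),\qquad |\Pi_0(\xi-r_*)|^2=\err .
    \label{xiexp}
  \end{align}
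\end{lemma}

\begin{proof}
  Take any curve $\zeta$ from Lemma~\ref{lem:app} and let $\eta=\xi-\zeta$. Then $\eta'\to0$, the function $|\eta'|^2$ is integrable, and
  \begin{align}
    \eta''+\mu\eta'+\nabla\psi(\xi)-\nabla\psi(\zeta)=g
  \end{align}
  with $g$ integrable. By convexity, $D:=(\nabla\psi(\xi)-\nabla\psi(\zeta))\cdot\eta\geq0$. Taking the product with $\eta$ and integrating from a large $T_0$ gives
  \begin{align}
    \eta\cdot\eta'+\frac\mu2|\eta|^2+\int_{T_0}^TD
    =\text{const}+\int_{T_0}^T\bigl(|\eta'|^2+g\cdot\eta\bigr).
    \label{id}
  \end{align}
  If $M$ is the maximum of $|\eta|$ on $[T_0,T]$, then~(\ref{id}) implies $M^2\leq C_1(1+M)$ with $C_1$ independent of $T$. So $\eta$ is bounded. It follows that $\eta\cdot\eta'\to0$ and that the right-hand side of~(\ref{id}) converges. Consequently $D$ is integrable and $|\eta|$ has a limit. It remains to show that this limit is zero for a suitable $z$.

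  Since $\xi-\zeta_0$ is bounded, (\ref{weights}) shows that $\theta_i=\err$ for $i\notin J$. The component $\xi_\perp$ of $\xi$ in $S_d^\perp$ therefore satisfies $\xi_\perp''+\mu\xi_\perp'=\err$. Hence $\xi_\perp'+\mu\xi_\perp$ converges, and so does $\xi_\perp$. We choose $z$ to be its limit, so that $\eta_\perp\to0$.

  The Hessian of $\psi$ at a point $\chi$ is given by
  \begin{align}
    \nabla^2\psi(\eta,\eta)=\sum_{i,j\in I_0}\vartheta_i\vartheta_j\bigl((e_i-e_j)\cdot\eta\bigr)^2,
    \qquad\vartheta_i=\frac{c_ie^{-2e_i\cdot\chi}}{f(\chi)} .
  \end{align}
  On the segment from $\zeta$ to $\xi$, equation~(\ref{weights}) bounds $\vartheta_i$ from below by a positive multiple of $w_k$ when $i\in J_k$. Moreover, (\ref{A0}) gives $(e_i\cdot\eta)^2\leq\sum_{j\in J_0}((e_i-e_j)\cdot\eta)^2$. Thus, for some $c>0$,
  \begin{align}
    D\geq c\sum_{k=0}^dw_k\sum_{i\in J_k}(e_i\cdot\eta)^2 .
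  \end{align}
  The $e_i$ with $i\in J$ span $S_d$, and $w_k\geq w_d$. Hence $w_d|\eta-\eta_\perp|^2$ is integrable. However, $w_d=\ell_d'$ is not integrable, so $\liminf|\eta|=0$ and therefore $\eta\to0$. The term $k=0$ shows that $|\Pi_0\eta|^2$ is integrable, which together with Lemma~\ref{lem:app} gives the second claim.
\end{proof}

From~(\ref{weights}) and~(\ref{xiexp}) we conclude that
\begin{align}
  F\to F_*,\qquad\theta_i\sim B_iw_k\quad(i\in J_k),\qquad\theta_i=\err\quad(i\notin J).
  \label{thetas}
\end{align}

\subsection{Back to cosmic time}

Since $dt=e^{3N}dT/Z$ and $N=U^0T+\xi^0$, we have
\begin{align}
  t'=\exp\bigl(\sigma T+3\xi^0-L\bigr).
  \label{tprime}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm}, part 1]
  By Lemma~\ref{lem:red}, $t''/t'\to\sigma>0$. L'H\^opital's rule gives $t\sim t'/\sigma$, and so
  \begin{align}
    \sigma T=\log t-3\xi^0+\text{const}+o(1).
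  \end{align}
  In particular $T\sim\sigma^{-1}\log t$. This implies $\ell_1=\log_2t-\log\sigma+o(1)$, and $\ell_k=\log_{k+1}t+o(1)$ for $k\geq2$. Substituting these relations and~(\ref{xiexp}) into $q=TU+\xi$ yields~(\ref{qexp}). Its first component is~(\ref{aexp}), because $1-3U^0/\sigma=-\mu/\sigma$. Next, $H=N'/t'\sim U^0/(\sigma t)$. Lastly, $\Omega_i=E_i/(P^0)^2\sim\theta_i/(U^0)^2$, and the statements about $\Omega_i$ follow from~(\ref{thetas}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}, part 2]
  Now $U=(1,0)$, $\mu=3$, $T=N$ and $\xi=(0,\varphi/\sqrt6)$. By~(\ref{tprime}) and~(\ref{L}), $H=e^L\to H_\infty=\sqrt{F_*}$. Let $\Theta$ be the sum of the $\theta_i$ over $J\setminus J_0$, so that $\Theta=O(1/N)$. The function $f_0$ depends only on $\Pi_0\xi$ and is minimal at $r_*$. Hence~(\ref{xiexp}) gives $f_0(\xi)=F_*+\err$, and therefore $F(1-\Theta)=F_*+\err$. Using~(\ref{L}) we find
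  \begin{align}
    H_\infty t'=\sqrt{\frac{F_*(1-|\xi'|^2)}{F}}=1-\frac12\Theta+\err .
  \end{align}
  If $d=0$, then $\Theta=0$. Otherwise $2e_i\cdot v_1$ equals $0$ on $J_0$ and $1$ on $J\setminus J_0$, so the product of~(\ref{ball}) with $2v_1$ reads $\Theta=2v_1\cdot(\xi''+3\xi')+\err$. We integrate this and use~(\ref{xiexp}), recalling that the $v_k$ are mutually orthogonal. The result is
  \begin{align}
    H_\infty t=N-3|v_1|^2\log N+\text{const}+o(1).
  \end{align}
  Solving for $N$ gives the scale factor, and~(\ref{xiexp}) then gives the fields.
\end{proof}

\subsection{Null and spacelike models}
\label{sec:null}

In the remaining cases we work with the time $\tau$, and a subscript $\tau$ denotes differentiation. We will use that a future directed causal vector is bounded in terms of its product with a fixed future directed timelike vector.

\begin{proof}[Proof of Theorem~\ref{thm}, part 3]
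  The set $K$ is disjoint from the open future cone. Separating the two gives a future directed causal vector $U$ with $\lp{U}{W_i}\leq0$ for all $i$. Every null vector in $K$ must then be orthogonal to $U$, and hence parallel to it. So $U$ is null and we normalise it to $U=(1,x_*)$.

  Let $\alpha>0$ be the largest number with $\alpha U\in K$. This is a linear programme. Its dual has a solution with the same value~\cite{Rock}, which means that there is a vector $\bar U$ with
  \begin{align}
    \lp{\bar U}{U}=1,\qquad\lp{\bar U}{W_i}\leq\alpha\quad\text{for all } i .
  \end{align}
  Adding a large positive multiple of $U$ preserves these conditions and makes $\bar U$ timelike and future directed. We set $X=\lp{U}{q}$ and $Y=\lp{\bar U}{q}$, so that $X_\tau>0$ and $Y_\tau>0$. The vector $P-X_\tau\bar U$ is orthogonal to $U$ and cannot be timelike. Expanding its square gives $E\leq2X_\tau Y_\tau$. Equations~(\ref{toda}) and~(\ref{amgm}) now imply
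  \begin{align}
    X_{\tau\tau}\leq0,\qquad
    Y_{\tau\tau}\leq\alpha E\leq2\alpha X_\tau Y_\tau,\qquad
    2X_\tau Y_\tau\geq c\,e^{2\alpha X}.
  \end{align}
  Thus $X_\tau$ and $Y_\tau e^{-2\alpha X}$ are positive and non-increasing, while their product is bounded away from zero. Both therefore have positive limits, say $\omega$ and $C_1$.

  If $\tau$ were bounded, then so would be $X$, $Y_\tau$, $P$ and $N$. Hence $\tau\to\infty$ and $Y_\tau\to\infty$. Any limit point of the bounded vector $P/Y_\tau$ is causal, is orthogonal to $U$ and has unit product with $\bar U$. It must equal $U$. This shows that $x\to x_*$ and $N_\tau=P^0\sim C_1e^{2\alpha X}$. By l'H\^opital's rule $N\sim C_1e^{2\alpha X}/(2\alpha\omega)$, and so
  \begin{align}
    \frac{d(a^3)}{dt}=3P^0\sim2\alpha\omega\log(a^3).
  \end{align}
  Integrating gives $a^3/\log(a^3)\sim2\alpha\omega t$, that is, $a^3\sim2\alpha\omega\,t\log t$.
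\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}, part 4]
  Here $K$ can be strictly separated from the closed future cone. After a small perturbation and a rescaling we obtain a future directed timelike $\bar U$ with $\lp{\bar U}{W_i}\leq-1$. Then $Y=\lp{\bar U}{q}$ satisfies $Y_\tau>0$ and $Y_{\tau\tau}\leq-E$. So $P$ is bounded, $\tau\to\infty$, $E$ is integrable in $\tau$, and $P$ has a limit $P_\infty$. This limit is null because $E=\lp{P}{P}$, and $P_\infty^0>0$ because $P^0$ increases. From $d(a^3)/dt=3P^0$ we get $a^3\sim3P_\infty^0t$.

  Integrability of $E$ requires $\lp{W_i}{P_\infty}\leq0$, and $E_i$ decays exponentially in $\tau$ if the inequality is strict. Suppose that equality holds on a non-empty set $I$. Let $\tilde W$ maximise $\lp{W}{W}$ on the convex hull of the $W_i$ with $i\in I$. As in~(\ref{opt}), we have $\lp{W_i}{\tilde W}\leq\lp{\tilde W}{\tilde W}<0$ for $i\in I$. The function $b=\lp{\tilde W}{q}$ then satisfies $b_\tau\to0$ and $b_{\tau\tau}\leq C_1e^{-s\tau}$ for some $C_1,s>0$. Hence $b_\tau\geq-C_1e^{-s\tau}/s$ and $b$ is bounded from below. By~(\ref{amgm}) this contradicts the integrability of $E$. Thus all $E_i$ decay exponentially and $q-P_\infty\tau$ converges. Eliminating $\tau$ in favour of $N$ gives the claim with $x_\infty=\vec P_\infty/P_\infty^0$.
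\end{proof}

\section{Cosmology using the hierarchy}

\subsection{Cosmology with uncoupled matter and scalar fields}

We begin with the direct generalisation of the model in~\cite{CLW,BC,ALU}. The potential is now an arbitrary positive sum of exponentials in any number of fields.

\begin{corollary}[Uncoupled fluids]
  \label{cor:unc}
  Let the sources be potential terms and uncoupled fluids with distinct $\gamma_i$, at least one of each kind. Let $\gamma$ be the smallest fluid index and $\Omega_\gamma$ the density parameter of that fluid. Let $\lambda_*$ be the point closest to the origin in the convex hull of the exponents of the potential, and assume $\lambda_*\neq0$. Then every expanding solution behaves as in Table~\ref{tab}.
\end{corollary}

\begin{table}[!htb]
  \centering
  \begin{tabular}{|c|c|c|}
    \hline
    Couplings & Scale factor & Fluid\\
    \hline\hline
    $|\lambda_*|^2<3\gamma$ & $a\sim C\,t^{2/|\lambda_*|^2}$ & $\Omega_\gamma\to0$\\
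    \hline
    $|\lambda_*|^2=3\gamma$ & $a\sim C\,t^{2/(3\gamma)}(\log t)^{1/(3\gamma)}$ & $\Omega_\gamma\sim1/(2\log t)$\\
    \hline
    $|\lambda_*|^2>3\gamma$ & $a\sim C\,t^{2/(3\gamma)}$ & $\Omega_\gamma\to\text{const}>0$\\
    \hline
  \end{tabular}
  \caption{Late-time behaviour for multi-exponential potentials with uncoupled fluids.}
  \label{tab}
\end{table}

\begin{proof}
  The model is timelike with $\sigma>0$. Let $W_V=(3,\sqrt{3/2}\,\lambda_*)$. The potential terms obey $\lambda_i\cdot\lambda_*\geq|\lambda_*|^2$, and a fluid has $\lp{W_i}{W_V}=9-9\gamma_i/2$. By~(\ref{opt}), $W_*=W_V$ if and only if $|\lambda_*|^2\leq3\gamma$. In this case, with $u=|\lambda_*|^2/6$,
  \begin{align}
    (U^0)^2=\frac1{1-u},\qquad\mu=\frac3{U^0},\qquad\sigma=3uU^0,\qquad p_0=\frac1{3u}.
  \end{align}
  The potential terms in $I_0$ have $e_i=(0,\sqrt{3/2}\,(\lambda_i-\lambda_*))$ with $(\lambda_i-\lambda_*)\cdot\lambda_*=0$. If $|\lambda_*|^2<3\gamma$, no fluid belongs to $I_0$ and all $v_k^0$ vanish. This gives the first row.

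  If $|\lambda_*|^2=3\gamma$, then $I_0$ contains one fluid. Its vector $e_\gamma=(-3u,-\sqrt{3/2}\,\lambda_*)$ has $|e_\gamma|^2=9u(1-u)$ and is orthogonal to all other $e_i$ with $i\in I_0$. The construction in Definition~\ref{def:hier} therefore splits into the direction of $e_\gamma$ and its orthogonal complement. The fluid lies in $J_1$, and $v_1$ is $e_\gamma/(2|e_\gamma|^2)$ plus a combination of the other $e_i$. Hence $v_1^0=-1/(6(1-u))$, $v_k^0=0$ for $k\geq2$, and $B_\gamma=\mu/(2|e_\gamma|^2)$. Equations~(\ref{aexp}) and~(\ref{Oexp}) give the second row.

  If $|\lambda_*|^2>3\gamma$, then $W_*$ is not a combination of potential terms alone, since it would equal $W_V$. So some fluid lies in $J_0$ and its density parameter has a positive limit. It must be the fluid with the smallest index, as otherwise $\Omega_\gamma$ would be unbounded. With $Ht\to p_0$ this gives the last row.
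\end{proof}

\subsubsection*{Example -- one field and dust}

For $n=1$, $\gamma=1$ and $\lambda=\sqrt3$ we are at the non-hyperbolic point of~\cite{BC}. Every expanding solution satisfies
\begin{align}
  a\sim C\,t^{2/3}(\log t)^{1/3},\qquad
  \varphi=\frac2{\sqrt3}\log t+\varphi_\infty+o(1),\qquad
  \Omega_\gamma\sim\frac1{2\log t}.
\end{align}
The last relation agrees with~(\ref{cm}). Here $e^{2L}$ is a constant multiple of $(1-\lambda x/\sqrt6)^2/\Omega_V$, where $\Omega_V$ is the density parameter of the potential. This is the monotone function of~\cite{ALU}.

\subsection{Cosmology with many logarithms}

Let us show that the bound $d\leq n$ cannot be improved. Choose a timelike $W_0$ with $0<W_0^0<3$ and $\vec W_0\neq0$. The first component is then a non-zero linear function on $W_0^\perp$, so there is an orthonormal basis $b_1,\ldots,b_n$ of this space with all $b_k^0\neq0$. We consider the $n+1$ sources given by $W_0$ and
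\begin{align}
  W_k=W_0+s\,(b_1+\ldots+b_k),\qquad k=1,\ldots,n,
\end{align}
where $s>0$ is so small that $0<W_k^0<3$. By~(\ref{opt}) we have $W_*=W_0$, and every source belongs to $I_0$. Definition~\ref{def:hier} gives $J_k=\{k\}$ and $v_k=b_k/(2s)$. Thus $d=n$ and all the exponents $p_1,\ldots,p_n$ in~(\ref{aexp}) are non-zero.

\subsubsection*{Example -- a potential without matter}

The same calculation applies to
\begin{align}
  V=e^{-\lambda\varphi_1}\bigl(V_1+V_2e^{-\varphi_2}+V_3e^{-\varphi_2-\varphi_3}+\ldots+V_ne^{-\varphi_2-\ldots-\varphi_n}\bigr)
\end{align}
with $0<\lambda^2<6$ and positive constants $V_k$. The depth is $n-1$. Every expanding solution has $a\sim Ct^{2/\lambda^2}$ and
\begin{align}
  \varphi_k=\log_kt+\text{const}+o(1),\qquad k=2,\ldots,n .
\end{align}
All fields run to infinity, each one logarithmically more slowly than the one before.

\subsection{Cosmology with and without event horizons}

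A comoving observer has an event horizon if and only if $\int^\infty dt/a$ is finite. Whether such horizons can occur in string theory has been discussed in~\cite{ATW}, where open universes approaching $a\propto t$ were shown to have none for a single exponential potential with $\lambda^2>2$. The value $p_0=1$ is exactly where the leading power does not decide the question. Theorem~\ref{thm} and Bertrand's test for integrals give the complete answer.

\begin{corollary}[Event horizons]
  An expanding solution has an event horizon if and only if the model is timelike and either $\sigma=0$, or the first entry of $(p_0,p_1,\ldots,p_d,0)$ which differs from $1$ is greater than $1$.
\end{corollary}

For the models of Corollary~\ref{cor:unc}, this means that there is a horizon precisely when $\min(|\lambda_*|^2,3\gamma)<2$. For instance, an open universe with $|\lambda_*|^2=2$ and ordinary matter expands like $t\sqrt{\log t}$ and has no horizon. Couplings to matter can change this conclusion.

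\subsubsection*{Example -- two fields and coupled dust}

Let $\nu>0$ and $\beta\geq0$, and consider the three sources
\begin{align}
  \rho_0\propto e^{-\sqrt2\varphi_1},\qquad
  \rho_1\propto e^{-\sqrt2\varphi_1-\nu\varphi_2},\qquad
  \rho_2\propto a^{-3}e^{\varphi_1/\sqrt2+\beta\varphi_2}.
\end{align}
The first two form the potential and the third is dust. We have $W_0=(3,\sqrt3,0)$ and $\lp{W_i}{W_0}=6$ for $i=0,1,2$. Hence $W_*=W_0$ and $p_0=1$, and for all $\nu$ and $\beta$ the attractor is the same point, $x=(1/\sqrt3,0)$ with $\Omega_1=\Omega_2=0$.

The vectors $e_1$ and $e_2$ are linearly independent and $e_1\cdot e_2=-3\nu\beta/2\leq0$. The solution of $2e_1\cdot v=2e_2\cdot v=1$ in their span is therefore a positive combination of both, so it equals $v_1$. We conclude that $J_0=\{0\}$ and $J_1=\{1,2\}$. By Theorem~\ref{thm}, the quantities $t^2\rho_0$, $t^2\rho_1\log t$ and $t^2\rho_2\log t$ have positive limits. The first two limits determine $\varphi_1$ and $\varphi_2$, and the third one gives
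\begin{align}
  a\sim C\,t\,(\log t)^{(1+\beta/\nu)/3}.
\end{align}
Every expanding solution has an event horizon if $\beta>2\nu$, and none has if $\beta\leq2\nu$. The causal structure is decided by two sources whose density parameters both tend to zero.

\section{Final remarks}

For the models~(\ref{sources}), the late-time scale factor can be found without computing a centre manifold. One locates the convex hull of the couplings relative to the light cone and, in the timelike case, solves at most $n+1$ finite dimensional optimisation problems. This covers the degenerate parameter values, where linear stability theory gives no answer, on the same footing as the generic ones.

We should also point out the limits of the result. In null models we have found the scale factor up to a constant, but the fields only to leading order. Positivity of the sources and flatness of the field space were used throughout. Closed universes, negative potential terms and kinetic couplings would require further ideas, and we have made no statement about inhomogeneous perturbations.

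\end{document}
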